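\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.25in]{geometry}
\usepackage{enumitem}
\setenumerate{label=(\roman*)}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\size}{\mathcal{S}}
\newcommand{\osc}{\mathrm{osc}}
\newcommand{\bd}{\partial}
\renewcommand{\d}{\mathrm{d}}

\title{Overtwisted Size and the Action of Contractible Reeb Orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a closed contact manifold of overtwisted size $C$ has a contractible Reeb orbit of action at most $C$, answering a question of del Pino and Nakamura. The bound is sharp, and follows from an estimate on the oscillation energy needed to stabilize an arbitrarily small Legendrian unknot. For non-degenerate contact forms we also bound the index of the orbit.
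\end{abstract}
\maketitle

\section{Introduction}

Let $(Y^{2n+1},\alpha)$, $n\ge 1$, be a closed connected manifold with a contact form. Write $\xi=\ker\alpha$, let $R$ be the Reeb field, and let $\rho_{s}$ be its flow. The smallest action of a contractible closed Reeb orbit is denoted $\hbar(\alpha)$; the minimum is attained unless there is no such orbit, in which case $\hbar(\alpha)=\infty$.

Legendrians in $Y$ will be closed, connected and embedded. An isotopy $\Lambda_{t}$ parametrized by embeddings $i_{t}$ has the Hamiltonian $h_{t}=\alpha(\bd_{t}i_{t})$, and, following \cite{shelukhin}, we measure it by:
\begin{equation*}
\mathrm{length}_{\alpha}(\Lambda_{t})=\int\max|h_{t}|\,\d t,\qquad
\osc_{\alpha}(\Lambda_{t})=\int(\max h_{t}-\min h_{t})\,\d t.
\end{equation*}
The second quantity is the \emph{oscillation energy}; it is at most twice the length.

It is known from \cite{hofer,albers_hofer,BEM} that $\hbar(\alpha)$ is finite when $\xi$ is overtwisted. It is also known that overtwistedness is detected by the unknot: it is equivalent to the unknot being isotopic to a stabilization, see \cite{CMP}. The subject of this paper is a sharp inequality relating these two facts.

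\subsection{Overtwisted size}

A \emph{strict neighbourhood of height $\epsilon$} of a Legendrian $N$ is an open set $W\subset Y$ identified with
\begin{equation*}
\{(q,p,z):|p|<a(q),\ |z|<b(q)\}\subset J^{1}(N),\qquad \sup b=\epsilon/2,
\end{equation*}
in such a way that $\alpha=\d z-p\,\d q$.

\begin{defn}
A Legendrian $\Lambda$ is \emph{$\epsilon$-loose} if it lies in a strict neighbourhood $W$ of height $\epsilon$ of some Legendrian, and $\Lambda$ is loose in $W$ in the sense of \cite{murphy} (if $n\ge 2$), or is a stabilized knot in $W$ (if $n=1$).
\end{defn}

The basic examples are the \emph{$\epsilon$-stabilizations} of \cite{dPN}, obtained by stabilizing $N$ inside $W$. Building on \cite{nakamura}, del Pino and Nakamura define the \emph{stabilization cost} of a Legendrian $\Lambda$ to be:
\begin{equation}\label{eq:cost}
\limsup_{\epsilon\to 0}\ \inf\{d_{\alpha}(\Lambda,\Lambda'):\Lambda'\text{ is an $\epsilon$-stabilization}\}.
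\end{equation}
Here $d_{\alpha}$ is the infimum of $\int\max|H_{t}|\,\d t$ over compactly supported contact Hamiltonians whose flow takes $\Lambda$ to $\Lambda'$. When $n=1$ one asks for $k$ stabilizations of each sign, and takes a further $\limsup$ as $k\to\infty$.

Let $\Delta\subset Y$ be a codimension one disk. Its \emph{overtwisted size} $\size(\Delta)$ is twice the supremum of \eqref{eq:cost} over connected open neighbourhoods $V$ of $\Delta$ and proper Legendrians in $V$ which avoid $\Delta$. In this supremum, isotopies take place in $V$ and stabilizations in $V\setminus\Delta$. The infimum of $\size(\Delta)$ over all disks is denoted $\size(Y,\alpha)$. By \cite{dPN}, it is finite precisely when $\xi$ is overtwisted.

Question 1.19 in \cite{dPN} asks whether the overtwisted size bounds the action of a contractible orbit. Our main result is that it does:

\begin{theorem}\label{thm:main}
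Every closed $(Y,\alpha)$ satisfies $\hbar(\alpha)\le\size(Y,\alpha)$. Thus, if the overtwisted size is $C<\infty$, there is a contractible closed Reeb orbit of action at most $C$.
\end{theorem}

The same conclusion is proved in \cite{dPN} assuming that the complement of a disk of size $C$ contains a strict Darboux ball whose radius is large enough in terms of $C$. This forces the volume of $Y$ to be large, and so the earlier result does not apply to the forms in the next statement.

\begin{cor}
Every overtwisted contact structure on a closed manifold has contact forms of overtwisted size at least $1$ and arbitrarily small volume.
\end{cor}

Indeed, by \cite{ABHS,saglam}, any cooriented contact structure on a closed manifold has forms of arbitrarily small volume all of whose closed orbits have action at least $1$.

\subsubsection{Sharpness of the bound}

Consider $S^{1}\times S^{2}$, with coordinate $\theta$ on the circle, and height $u\in[-1,1]$ and longitude $\phi\in\R/2\pi\Z$ on the sphere. Let:
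\begin{equation*}
\alpha=f(u)\,\d\theta+g(u)\,\d\phi,\qquad f=2u^{2}-1,\qquad g=2u(1-u^{2}).
\end{equation*}
This is a contact form, since $fg'-gf'=-4u^{4}+2u^{2}-2$ never vanishes. Its Reeb field is proportional to $g'\bd_{\theta}-f'\bd_{\phi}$, so the contractible orbits are those with $g'(u)=0$, and $\hbar(\alpha)=2\pi\max g=8\pi/(3\sqrt{3})$.

On the other hand, \cite{dPN} shows that an overtwisted disk in a three-manifold has size at most $\int_{0}^{2\pi}\max|\alpha(\bd_{\phi})|\,\d\phi$, where $\phi$ is the polar angle and the maximum is taken along each radius. For the disk $\{\theta=0,u\ge 0\}$ this is again $2\pi\max g$. Hence Theorem \ref{thm:main} is an equality in this example.

\subsection{Stabilizing small unknots}

Equip $\R^{2n+1}$ with the form $\d z-p\,\d q$, and introduce the dilations and boxes:
\begin{equation*}
D_{\delta}(q,p,z)=(\delta q,\delta p,\delta^{2}z),\qquad B_{r}=\{|q|\le r,\ |p|\le r,\ |z|\le r^{2}\}.
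\end{equation*}
A \emph{chart} is an embedding of some $B_{r}$ which preserves the contact forms; we identify $B_{r}$ with its image. Fix a standard Legendrian unknot $U\subset\R^{2n+1}$ with a single Reeb chord, which is transverse. Given a chart in $Y$, the sphere $U_{\delta}=D_{\delta}(U)$ is a Legendrian in $Y$ for small $\delta$.

\begin{theorem}\label{thm:unknot}
Fix a chart in $(Y,\alpha)$ and a number $0<T<\hbar(\alpha)$. If $\delta$ is small enough, then, for every $\epsilon>0$, every isotopy from $U_{\delta}$ to an $\epsilon$-loose Legendrian has oscillation energy at least $T-\epsilon$.
\end{theorem}

The point is that the bound does not decay with $\delta$. The Legendrian $U_{\delta}$ has a chord of action $O(\delta^{2})$, so energy-capacity inequalities whose threshold involves the shortest chord of $U_{\delta}$ give nothing in the limit. Since small unknots fit into every open set, no large Darboux ball is required.

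\subsection{The augmentation threshold}

Theorem \ref{thm:unknot} is proved using a numerical invariant. Roughly, $\sigma(\Lambda)$ is the action level at which the Chekanov-Eliashberg algebra of $\Lambda$ stops having augmentations.

\begin{theorem}\label{thm:sigma}
Let $0<T<\hbar(\alpha)$. There is a function $\sigma$ from the set of Legendrians in $Y$ to $(0,T]$ so that:
\begin{enumerate}
\item $\sigma(\Lambda)$ is either $T$ or the action of a Reeb chord of $\Lambda$,
\item $|\sigma(\Lambda_{1})-\sigma(\Lambda_{0})|\le\osc_{\alpha}(\Lambda_{t})$ for every isotopy $\Lambda_{t}$, $t\in[0,1]$,
\item in any chart, $\sigma(U_{\delta})=T$ for all sufficiently small $\delta$, and
\item $\sigma(\Lambda)\le\epsilon$ whenever $\Lambda$ is $\epsilon$-loose.
\end{enumerate}
\end{theorem}

The principle behind (ii) is due to Dimitroglou Rizell and Sullivan \cite{DRS20,DRS24}: an augmentation defined below some action level survives an isotopy if the level is lowered at the rate of the oscillation. They establish it by analyzing bifurcations of the algebra, and use it to control barcodes. We give a proof of (ii) which needs only the existence of cobordism maps. The other ingredient is the bound on the slopes of the diagram of chord actions, as in \cite[Lemma 3.1]{DRS20} and \cite[\S2.3]{cant}. The proof of (iv) reduces the energy of an isotopy by composing it with a contraction, in the manner of Sikorav's argument in \cite[\S4]{chekanov_2000}; see also \cite{nakamura}.

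\subsection{The index of the orbit}

Say that a non-degenerate contractible orbit $\gamma$ is \emph{low} if some capping disk $D$ satisfies:
\begin{equation*}
\mu_{\mathrm{CZ}}(\gamma,D)+n-2\le 1.
\end{equation*}
The left hand side is the Fredholm index of a plane in the symplectization asymptotic to $\gamma$ in the class of $D$. Being low is a restriction only when $c_{1}(\xi)$ vanishes on spheres.

\begin{theorem}\label{thm:index}
If $\alpha$ is non-degenerate and $\size(Y,\alpha)=C<\infty$, then there is a low contractible orbit of action at most $C$.
\end{theorem}

In dimension three the condition reads $\mu_{\mathrm{CZ}}\le 2$. Thus dynamical convexity must fail at or below the action level $C$.

\section{Proofs of Theorems}

Parts (i) and (ii) of Theorem \ref{thm:sigma} are proved in \S\ref{sec:construction} and \S\ref{sec:lipschitz}, and parts (iii) and (iv) in \S\ref{sec:local}. Theorems \ref{thm:main} and \ref{thm:unknot} are deduced in \S\ref{sec:deduction}, and Theorem \ref{thm:index} is proved in \S\ref{sec:index}.

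\subsection{Construction of the threshold}\label{sec:construction}

Fix $T>0$. A \emph{pair} $(\alpha,\Lambda)$ will mean a contact form defining the cooriented structure $\xi$, with $\hbar(\alpha)>T$, together with a Legendrian. The condition on $\alpha$ is open in the $C^{\infty}$ topology, by the Arzel\`a-Ascoli theorem. A pair is \emph{generic} if all closed orbits are non-degenerate and disjoint from $\Lambda$, and all chords of $\Lambda$ are transverse. Generic pairs are dense.

\subsubsection{Review of the Chekanov-Eliashberg algebra}

Let $(\alpha,\Lambda)$ be generic, and let $J$ be a cylindrical almost complex structure on $\R\times Y$. This means that $J$ is translation invariant, sends $\bd_{s}$ to $R$, and restricts to a $\d\alpha$-compatible structure on $\xi$. By a \emph{disk} we mean a finite energy $J$-holomorphic disk with boundary on $\R\times\Lambda$, with one positive and any number of negative boundary punctures asymptotic to chords. A chord is \emph{contractible} if it is trivial in $\pi_{1}(Y,\Lambda)$.

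For $0<l\le T$, let $\A^{l}(\alpha,\Lambda,J)$ be the free unital $\Z/2$-algebra on the contractible chords of action less than $l$. Call $J$ \emph{$l$-regular} if all disks asymptotic to these chords are cut transversally. We use the following standard package.

\begin{prop}\label{prop:standard}
Let $(\alpha,\Lambda)$ and $(\alpha_{\pm},\Lambda_{\pm})$ be generic pairs.
\begin{enumerate}
\item Any $J$ becomes $T$-regular after a perturbation supported near the chords. If $J$ is $l$-regular, counting disks of index $1$ modulo translation defines a differential $\bd$ on $\A^{l}$, and $\A^{l'}$ is a differential subalgebra for $l'\le l$.
\item Suppose $\alpha_{+}=e^{g}\alpha_{-}$ with $|g|<w$. Let $L\subset(\R\times Y,\d(e^{s}\alpha_{-}))$ be an embedded Lagrangian concordance which agrees with $\R\times\Lambda_{-}$ near $\{s\le 0\}$ and with $\R\times\Lambda_{+}$ near $\{s\ge w+g\}$. If $e^{w}l\le T$, $J_{+}$ is $l$-regular, and $J_{-}$ is $e^{w}l$-regular, there is a unital morphism of differential algebras:
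\begin{equation*}
\A^{l}(\alpha_{+},\Lambda_{+},J_{+})\to\A^{e^{w}l}(\alpha_{-},\Lambda_{-},J_{-}).
\end{equation*}
\end{enumerate}
\end{prop}

See \cite{ekholm} for the moduli spaces and their gluing, \cite{DR_surgery} for transversality, \cite{BEHWZ,abbas} for compactness, and \cite{DRS24} for the theory below the level $\hbar$ in a closed contact manifold. We recall the role of the two restrictions. A closed orbit appearing in a limit of disks is contractible, and has action at most $T$ by Stokes' theorem, so none can appear. Also, a disk whose negative chords are contractible has a contractible positive chord. Hence the non-contractible chords generate a differential ideal, preserved by concordance maps, and $\A^{l}$ is the quotient by this ideal.

An \emph{augmentation} is a unital algebra map to $\Z/2$ which vanishes on the image of $\bd$. No grading is imposed. Augmentations pull back under unital morphisms.

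The algebra of a Legendrian in $J^{1}(S^{n})$ is defined in the same way, without an action bound, using a $J$ which is standard at infinity. It is equivalent to the algebra of \cite{chekanov_2002,EES_P} by \cite{DR_lifting}. We need two computations from this setting.

\begin{prop}[\cite{chekanov_2002,EES_non,murphy}]\label{prop:jet}
In $J^{1}(S^{n})$, the algebra of a standard unknot has an augmentation. The algebra of a loose Legendrian ($n\ge 2$) or of a stabilized knot ($n=1$) has none.
\end{prop}

\subsubsection{Thin concordances}

\begin{lemma}\label{lemma:thin}
For every pair and every $w>0$, there is a $C^{\infty}$ neighbourhood of the pair in which any two elements $(\alpha_{\pm},\Lambda_{\pm})$ are joined by a concordance as in Proposition \ref{prop:standard}(ii).
\end{lemma}
\begin{proof}
If the neighbourhood is small, then $|g|<w/8$, and $\Lambda_{+}$ is the image of $\Lambda_{-}$ under the time $1$ flow of a contact Hamiltonian $H_{t}$ with $|\d H_{t}(R)|<w/8$. Here we use the form $\alpha_{-}$. Let $\beta:\R\to[0,1]$ vanish for $s\le w/4$ and equal $1$ for $s\ge w/2$. Define $L$ to be the image of $\R\times\Lambda_{-}$ under the time $1$ flow of $\beta(s)e^{s}H_{t}$.

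This flow is the identity on $\{s\le w/4\}$ and changes $s$ by less than $w/8$. Its trajectories ending in $\{s\ge 3w/4\}$ therefore stay where $\beta=1$, and are lifts of trajectories of the contact flow. Thus $L$ has the required ends.
\end{proof}

\subsubsection{Definition of $\sigma$}

For a generic pair and a $T$-regular $J$, set:
\begin{equation*}
\sigma(\alpha,\Lambda)=\sup\{l\in(0,T]:\A^{l}(\alpha,\Lambda,J)\text{ has an augmentation}\}.
\end{equation*}
The set on the right is an interval containing all small $l$, for which $\A^{l}=\Z/2$. In the situation of Proposition \ref{prop:standard}(ii), pulling back augmentations gives:
\begin{equation}\label{eq:multiplicative}
\sigma(\alpha_{+},\Lambda_{+})\ge e^{-w}\sigma(\alpha_{-},\Lambda_{-}).
\end{equation}
Taking $L=\R\times\Lambda$ and letting $w\to 0$ shows that $\sigma$ is independent of $J$. The same comparison applies when $J$ is only $l$-regular, and yields:
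\begin{equation}\label{eq:test}
\begin{aligned}
\A^{l}(\alpha,\Lambda,J)\text{ has an augmentation}&\implies\sigma(\alpha,\Lambda)\ge l,\\
\A^{l}(\alpha,\Lambda,J)\text{ has no augmentation}&\implies\sigma(\alpha,\Lambda)\le l.
\end{aligned}
\end{equation}

By Lemma \ref{lemma:thin} and \eqref{eq:multiplicative}, every pair has a neighbourhood on whose generic elements $\log\sigma$ varies by at most $w$. Therefore $\sigma$ extends uniquely to a continuous function from the space of all pairs to $(0,T]$. We write $\sigma(\Lambda)$ when the form is understood.

A generic pair has finitely many chords of action at most $T$, and $\A^{l}$ changes only when $l$ crosses one of their actions. This proves Theorem \ref{thm:sigma}(i) for generic pairs. The general case follows by taking a limit of chords, since $\sigma$ is continuous and positive.

\subsection{The Lipschitz estimate}\label{sec:lipschitz}

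We prove Theorem \ref{thm:sigma}(ii). Both sides of the inequality are continuous under $C^{\infty}$ perturbations of the form and of the isotopy $i_{t}:\Lambda\to Y$. In particular we may assume $\alpha$ is non-degenerate. Consider the space of chords:
\begin{equation*}
\mathcal{C}=\{(t,x,y,\ell)\in(0,1)\times\Lambda\times\Lambda\times(0,T+1):\rho_{\ell}(i_{t}(x))=i_{t}(y)\}.
\end{equation*}
Because the $i_{t}$ are embeddings and $R$ is nowhere tangent to them, $\ell$ has a positive lower bound on $\mathcal{C}$, which is uniform for nearby isotopies.

\begin{lemma}
After an arbitrarily small perturbation of the isotopy, $\mathcal{C}$ is a one-dimensional manifold.
\end{lemma}
\begin{proof}
Consider a chord from $m$ to $m'=\rho_{\ell}(m)$. We claim that $T_{m'}Y$ is spanned by $R$ and the vectors $\d\rho_{\ell}(X(m))-X(m')$, as $X$ ranges over contact vector fields. A contact vector field can be supported near a point and take any prescribed value there, so the claim is clear if $m\ne m'$. If $m=m'$, it holds because $\d\rho_{\ell}-\mathrm{id}$ is invertible on $\xi_{m}$.

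By compactness, finitely many fields $X_{1},\dots,X_{k}$ suffice for all chords with $t\in[0,1]$ and $\ell\le T+1$. Let $\psi_{a}$ be the time $1$ flow of $\sum a_{j}X_{j}$. For $a$ near zero, the map
\begin{equation*}
(a,t,x,y,\ell)\mapsto(\rho_{\ell}\psi_{a}i_{t}(x),\psi_{a}i_{t}(y))\in Y\times Y
\end{equation*}
is transverse to the diagonal. By Sard's theorem, $\psi_{a}i_{t}$ has the required property for almost every small $a$.
\end{proof}

Differentiating the equation which defines $\mathcal{C}$ and applying $\alpha$ gives:
\begin{equation}\label{eq:slope}
\d\ell=(h_{t}(y)-h_{t}(x))\,\d t\quad\text{on }\mathcal{C}.
\end{equation}
Add to $\mathcal{C}$ one more component, a copy of $(0,1)$ with coordinate $t$ on which $\ell=T$. By Theorem \ref{thm:sigma}(i), $\sigma(\Lambda_{t})$ is then always a value of $\ell$ at a point of $\mathcal{C}$ lying over $t$.

Choose a smooth function $M$ on $[0,1]$ with $M'(t)>\max h_{t}-\min h_{t}$, and define $F=\ell+M(t)$ on $\mathcal{C}$. By \eqref{eq:slope}, $\d F$ is a positive multiple of $\d t$. Thus, near a regular point of $F$, the function $t$ is a coordinate on $\mathcal{C}$ and $F$ is strictly increasing in $t$.

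We claim the continuous function $G(t)=\sigma(\Lambda_{t})+M(t)$ is non-decreasing. If not, there are $0<t_{0}<t_{1}<1$ and a regular value $v$ of $F$ so that $G(t_{0})>v>G(t_{1})$. Let $t_{*}$ be the last time in $[t_{0},t_{1}]$ at which $G=v$, and pick a sequence $\tau_{j}\in(t_{*},t_{1})$ converging to $t_{*}$. There are points $c_{j}\in\mathcal{C}$ over $\tau_{j}$ with $\ell(c_{j})\le T$ and $F(c_{j})=G(\tau_{j})<v$. A subsequence converges to a point $c\in\mathcal{C}$ over $t_{*}$ with $F(c)=v$. Since $c$ is a regular point and $\tau_{j}>t_{*}$, we obtain $F(c_{j})>v$ for large $j$, a contradiction.

Hence $\sigma(\Lambda_{0})-\sigma(\Lambda_{1})\le M(1)-M(0)$, and the right hand side can be made arbitrarily close to $\osc_{\alpha}(\Lambda_{t})$. Reversing the isotopy completes the proof of (ii).

\subsection{Computations in a chart}\label{sec:local}

Let $\Pi=\{p=z=0\}\subset\R^{2n+1}$. A \emph{model} is a connected, properly embedded Legendrian $Q\subset\R^{2n+1}$ with finitely many chords, all transverse, which is either compact or equal to $\Pi$ outside a compact set. We use the unknot $U$ and the following models $P$:
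\begin{enumerate}
\item if $n=1$, $P$ is the line $\Pi$ with one zigzag, of either sign;
\item if $n\ge 2$, $P$ is a loose plane which is formally isotopic to $\Pi$ with compact support, as provided by \cite{murphy}.
\end{enumerate}

Let $J_{0}$ be the cylindrical structure on $\R\times\R^{2n+1}$ lifted from the standard complex structure on $\C^{n}$. For each model $Q$, perturb $J_{0}$ near the chords to obtain a structure $J_{Q}$ for which all disks are cut transversally. The map $(s,x)\mapsto(\delta^{2}s,D_{\delta}x)$ preserves $J_{0}$ and takes $J_{Q}$ to a cylindrical structure $J_{Q,\delta}$. It identifies the disks for $(Q,J_{Q})$ with those for $(D_{\delta}Q,J_{Q,\delta})$.

\subsubsection{Confinement of disks}

In the next lemma the ambient manifold need not be closed.

\begin{lemma}\label{lemma:confine}
Given a model $Q$ and $r>0$, the following holds for all small $\delta$. Suppose a contact manifold has a chart $B_{r}$ in which a Legendrian $\Lambda$ equals $D_{\delta}Q$ and a cylindrical structure $J$ equals $J_{Q,\delta}$. Then every disk whose positive chord lies in $B_{r}$ is contained in $\R\times B_{3r/4}$.
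\end{lemma}
\begin{proof}
For small $\delta$, the chords of $D_{\delta}Q$ lie in $B_{r/2}$. Moreover, on $B_{r}\setminus B_{r/2}$ we have $J=J_{0}$, and $\Lambda$ is either empty or equal to $\Pi$. Let $A$ be the largest action of a chord of $Q$.

Let $u=(a,v)$ be such a disk. For a regular value $c$ of $a$, let $I(c)$ be the integral of $v^{*}\alpha$ over $\{a=c\}$, oriented as the boundary of $\{a\le c\}$. We have $v^{*}\d\alpha\ge 0$, and $v^{*}\alpha$ vanishes along the boundary of the disk. Applying Stokes' theorem on either side of the level set shows that $I(c)$ is non-negative and at most the action of the positive chord. Therefore the form $\omega_{c}=\d(e^{s-c}\alpha)$ satisfies:
\begin{equation}\label{eq:slab}
\int_{\{|a-c|<1\}}u^{*}\omega_{c}\le eA\delta^{2}.
\end{equation}
Indeed, the integral equals $eI(c+1)-e^{-1}I(c-1)$ when $c\pm1$ are regular values, and the general case follows by approximation.

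Suppose $v$ leaves $B_{3r/4}$. By connectedness, $u$ passes through a point $(c,x)$ with $x\in\bd B_{3r/4}$. Up to translation in $s$, the symplectic form $\omega_{c}$, the almost complex structure and the boundary condition near $\{c\}\times\bd B_{3r/4}$ do not depend on $c$, on $\delta$, or on the ambient manifold. Since $u$ is proper and non-constant, the monotonicity lemma for curves with Lagrangian boundary \cite{sikorav} bounds the left side of \eqref{eq:slab} below by a positive constant depending only on $r$ and $n$. This is impossible for small $\delta$.
\end{proof}

Applying the lemma both to the given manifold and to $\R^{2n+1}$ identifies these disks with the disks for $(Q,J_{Q})$. In particular, they are cut transversally, and the chords in $B_{r}$ generate a differential algebra $\A(Q)$ which is independent of the ambient manifold.

To compute it, take a chart in $J^{1}(S^{n})$ induced by coordinates on $S^{n}$. Place $D_{\delta}U$ in this chart, or insert $D_{\delta}P$ into the zero section. In both cases all chords lie in the chart, and the second Legendrian is loose or stabilized. Proposition \ref{prop:jet} gives:
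\begin{equation}\label{eq:models}
\A(U)\text{ has an augmentation, and }\A(P)\text{ has none.}
\end{equation}

\begin{lemma}\label{lemma:transplant}
Let $(\alpha,\Lambda)$ be a pair with $\Lambda=D_{\delta}Q$ in a chart $B_{r}$, where $\delta$ is as in Lemma \ref{lemma:confine}. Let $l\le T$ exceed the actions of the chords of $D_{\delta}Q$, and suppose every contractible chord of $\Lambda$ of action at most $l$ lies in $B_{r}$. Then $\sigma(\Lambda)\ge l$ if $Q=U$, and $\sigma(\Lambda)\le l$ if $Q=P$.
\end{lemma}
\begin{proof}
The chords contained in $B_{r}$ are transverse and contractible. All other chords, and all closed orbits, meet the complement of $B_{r}$. The usual transversality argument therefore makes the pair generic by an arbitrarily small perturbation of $\alpha$ supported outside $B_{r}$. The hypothesis on chords survives small perturbations: a limit of chords which leave $B_{r}$ cannot be one of the chords in $B_{r/2}$.

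For the perturbed form, extend $J_{Q,\delta}$ from the chart to a cylindrical structure $J$ on $\R\times Y$. By Lemma \ref{lemma:confine}, $J$ is $l$-regular and $\A^{l}=\A(Q)$. The result follows from \eqref{eq:test}, \eqref{eq:models}, and the continuity of $\sigma$.
\end{proof}

\subsubsection{Small unknots}\label{sec:unknots}

We prove Theorem \ref{thm:sigma}(iii). By Lemma \ref{lemma:transplant} with $l=T$, it suffices to show that, for small $\delta$, every contractible chord of $U_{\delta}$ of action at most $T$ lies in the chart $B_{r}$.

Otherwise there are $\delta_{j}\to 0$ and contractible chords $c_{j}$ of $U_{\delta_{j}}$, of action at most $T$, which leave $B_{r}$. They start in $B_{r/2}$, so their actions are at least $3r^{2}/4$. Both endpoints converge to the centre of the chart, and hence a subsequence converges to a closed orbit $\gamma$ through the centre, of action at most $T$.

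Since $U_{\delta_{j}}$ lies in the contractible set $B_{r}$, closing up $c_{j}$ by a short path in $B_{r}$ produces a contractible loop. These loops converge to $\gamma$, so $\gamma$ is contractible. This contradicts $T<\hbar(\alpha)$.

\subsubsection{Small stabilizations}

Let $K$ be a Legendrian which equals $\Pi$ in a chart $B_{r}$. Such a chart exists around each point of any Legendrian, by the strict neighbourhood theorem. For $\delta\in(0,\delta_{0}]$, with $\delta_{0}$ small, let $K_{\delta}$ be the result of replacing $\Pi$ by $D_{\delta}P$. It agrees with $K$ outside $B_{r/2}$.

\begin{lemma}\label{lemma:shrink}
The family $K_{\delta}$, $\delta\in(0,\delta_{0}]$, has finite oscillation energy, and $\sigma(K_{\delta})\to 0$ as $\delta\to 0$.
\end{lemma}
\begin{proof}
The Hamiltonian of the family at the point $D_{\delta}(q,p,z)$ is $\delta(2z-p\cdot q)$. The function $2z-p\cdot q$ has compact support on $P$, which proves the first claim.

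Let $l_{0}>0$ be smaller than $3r^{2}/4$ and than the action of every chord of $K$. A chord of $K_{\delta}$ which is not contained in $B_{r}$ either has an endpoint in $B_{r/2}$ or is a chord of $K$. In both cases its action exceeds $l_{0}$. Thus, for small $\delta$, Lemma \ref{lemma:transplant} applies with $l=(A+1)\delta^{2}$, where $A$ is the largest action of a chord of $P$.
\end{proof}

\subsubsection{Contracting a strict neighbourhood}

We prove Theorem \ref{thm:sigma}(iv). Let $\Lambda$ be $\epsilon$-loose in the strict neighbourhood $W$.

First, $\Lambda$ is isotopic within $W$ to a Legendrian of the form $K_{\delta_{0}}$, where $K$ and the chart $\varphi:B_{r}\to Y$ lie in $W$. For $n=1$ this is what it means to be stabilized. For $n\ge 2$ take $K=\Lambda$; then $K_{\delta_{0}}$ and $\Lambda$ are loose and formally isotopic in $W$, hence Legendrian isotopic in $W$ by the $h$-principle of \cite{murphy}. By Lemma \ref{lemma:shrink}, there is $E<\infty$ so that $\Lambda$ is joined to every $K_{\delta}$ by an isotopy in $W$ of oscillation energy at most $E$.

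We have no control on $E$, and remove it using the maps:
\begin{equation*}
\kappa_{\tau}:W\to W,\qquad\kappa_{\tau}(q,p,z)=(q,e^{-\tau}p,e^{-\tau}z),\qquad\tau\ge 0,
\end{equation*}
which satisfy $\kappa_{\tau}^{*}\alpha=e^{-\tau}\alpha$. Fix $S>0$. The isotopy $\kappa_{\tau}(\Lambda)$, $\tau\in[0,S]$, has Hamiltonian $-e^{-\tau}z|_{\Lambda}$. Since $|z|<\epsilon/2$, its oscillation energy is at most $\epsilon$. Applying $\kappa_{S}$ to the isotopy from $\Lambda$ to $K_{\delta}$ multiplies its energy by $e^{-S}$. Thus Theorem \ref{thm:sigma}(ii) gives:
\begin{equation*}
\sigma(\Lambda)\le\epsilon+e^{-S}E+\sigma(\kappa_{S}(K_{\delta})).
\end{equation*}
Set $\lambda=e^{-S/2}$ and $K'=\kappa_{S}(K)$. The map $\kappa_{S}\circ\varphi\circ D_{1/\lambda}$ preserves the contact forms, so it is a chart with domain $B_{\lambda r}$. In this chart $K'$ equals $\Pi$, and $\kappa_{S}(K_{\delta})=K'_{\lambda\delta}$. By Lemma \ref{lemma:shrink}, the last term above tends to zero as $\delta\to 0$. Letting $S\to\infty$ afterwards yields $\sigma(\Lambda)\le\epsilon$, and Theorem \ref{thm:sigma} is proved.\qed

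\subsection{Proof of Theorems \ref{thm:main} and \ref{thm:unknot}}\label{sec:deduction}

Choose $\delta$ as in Theorem \ref{thm:sigma}(iii). If $\Lambda_{t}$ is an isotopy from $U_{\delta}$ to an $\epsilon$-loose Legendrian $\Lambda_{1}$, then parts (ii) and (iv) give:
\begin{equation*}
\osc_{\alpha}(\Lambda_{t})\ge\sigma(U_{\delta})-\sigma(\Lambda_{1})\ge T-\epsilon.
\end{equation*}
This is Theorem \ref{thm:unknot}.

Now let $\Delta\subset Y$ be a codimension one disk, let $0<T<\hbar(\alpha)$, and take the chart to be disjoint from $\Delta$. If the flow of $H_{t}$ moves $U_{\delta}$ to an $\epsilon$-stabilization, then the induced Legendrian isotopy satisfies:
\begin{equation*}
2\int_{0}^{1}\max|H_{t}|\,\d t\ge 2\,\mathrm{length}_{\alpha}(\Lambda_{t})\ge\osc_{\alpha}(\Lambda_{t})\ge T-\epsilon.
\end{equation*}
So the stabilization cost of $U_{\delta}$ is at least $T/2$. The neighbourhood $V=Y$ and the Legendrian $U_{\delta}$ are allowed in the supremum defining $\size(\Delta)$, and hence $\size(\Delta)\ge T$. As $T$ and $\Delta$ were arbitrary, $\size(Y,\alpha)\ge\hbar(\alpha)$.\qed

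\subsection{Proof of Theorem \ref{thm:index}}\label{sec:index}

Suppose there is no low orbit of action at most $C$. A non-degenerate form has finitely many orbits below any action level. We can therefore pick $T>C$, not the action of an orbit, so that no contractible orbit of action at most $T$ is low. For all forms in a small neighbourhood of $\alpha$, the orbits of action at most $T$ remain non-degenerate and none is low. Redefine a pair by requiring its form to lie in this neighbourhood.

The condition $T<\hbar(\alpha)$ was used in two places. The first is \S\ref{sec:unknots}, whose argument applies if we centre the chart away from the finitely many orbits of action at most $T$.

The second is the exclusion of closed orbits in Proposition \ref{prop:standard}. Here we use the index argument familiar from \cite{EENS}. Extend the definition of $l$-regularity to include disks with additional negative punctures at contractible closed orbits. These curves still have a single positive chord, so they are cut transversally for generic data, in a symplectization or in a cobordism. Their index is then non-negative, and is at least $1$ for a non-trivial curve in a symplectization.

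Proposition \ref{prop:standard} involves only disks of index at most $2$ in a symplectization and of index at most $1$ in a cobordism. Suppose a limit of such disks involves a closed orbit. By exactness, every component of the limit has exactly one positive puncture, and the components with boundary are curves of the kind just described. One of them has a negative puncture at a closed orbit $\gamma$ of action at most $T$. The part of the building below any such puncture is a capping $D$ of $\gamma$, and has total index $\mu_{\mathrm{CZ}}(\gamma,D)+n-2\ge 2$. By additivity, the building has index at least $3$ in the symplectization case and at least $2$ in the cobordism case. Neither is possible, so Proposition \ref{prop:standard} continues to hold.

The proof of Lemma \ref{lemma:confine} applies to disks with additional negative punctures. Since a chart contains no closed orbit, no such disk has its positive chord in the chart, and the structure $J$ in Lemma \ref{lemma:transplant} is $l$-regular in the extended sense. The remaining arguments are unchanged and give $\size(Y,\alpha)\ge T>C$, a contradiction.\qed

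\end{document}
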